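\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\GG{\mathbb{G}}
\def\BB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\ii{\mathbf{i}}
\def\te{\tilde e}
\def\tf{\tilde f}
\def\tg{\tilde\gamma}
\def\teps{\tilde\varepsilon}
\def\tphi{\tilde\varphi}
\DeclareMathOperator{\Trop}{Trop}

\addtocounter{section}{-1}

\begin{document}

\title[From the Bruhat cell to crystal bases]
{From the Open Bruhat Cell to Crystal Bases by Counting}
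\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berenstein and Kazhdan proved that the decorated geometric crystal on the
open Bruhat cell of a reductive group $G$ tropicalizes to the union of the
crystals of all irreducible $G^\vee$-modules. We give a short proof, uniform
in $G$. One commutation relation in $G$ shows that the relevant tropical cone
is stable under the lowering operators and is counted by Kostant's partition
function. These two facts force the cone to be the crystal $\BB_\infty$, and
the theorem follows by induction on the weight.
\end{abstract}

\maketitle

\section{Introduction}

This note returns to the construction of crystal bases given by Berenstein and
Kazhdan in \cite{bk2}. We recall the definitions that are needed, and our proof
uses none of the results of that paper.

Let $G$ be a split reductive group with opposite Borel subgroups $B$ and $B^-$,
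and let $G^\vee$ be its Langlands dual. The variety $B^-\cap Bw_0B$ carries a
geometric crystal and a distinguished function $\Phi$. In the coordinates
attached to a reduced word for $w_0$, of length $N$, these data can be
tropicalized. For each coweight $\lambda$, the inequality $\Trop(\Phi)\ge 0$
then cuts out a crystal $\BB^\lambda\subset\ZZ^N$. Our aim is to prove
\cite[Main Theorem 6.15]{bk2}: {\it the crystal $\BB^\lambda$ is empty unless
$\lambda$ is dominant, in which case it is the crystal $\BB(V_\lambda)$ of the
irreducible $G^\vee$-module $V_\lambda$} (Theorem \ref{th:main} below).

The original proof checks the hypotheses of Joseph's theorem on closed families
\cite[6.4.21]{joseph}. This requires showing that $\BB^\lambda$ has only one
highest weight element, and embedding $\BB^{\lambda+\mu}$ in
$\BB^\lambda\times\BB^\mu$ by means of the convolution of unipotent bicrystals
and the positivity of its central charge. Later, Goncharov and Shen \cite{gs}
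replaced Joseph's theorem by the crystal of Mirkovi\'c--Vilonen cycles.
Kanakubo and Nakashima \cite{kn} treated the limit crystal $\BB_\infty$ by the
Kashiwara--Saito characterization. One can also pass through the known
parametrizations of the canonical basis and their transition maps \cite{bz},
which rest on computations in rank two. Genz, Koshevoy and Schumann \cite{gks}
do this for simply-laced groups. Their Proposition 3.5 is the closest precedent
for our argument: it compares the image of Kashiwara's embedding with a
tropical cone, and excludes extra highest weight elements by following braid
moves.

We replace the study of highest weight elements by a count. Let
$\cC\subset\ZZ^N$ be the union of all $\BB^\lambda$. There are three steps.

\noindent $\bullet$ The set $\cC$ is stable under the lowering operators, and
$\teps_i\ge0$ on it. Hence Kashiwara's embedding maps $\BB_\infty$ into $\cC$.

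\noindent $\bullet$ A change of coordinates turns $\cC$ into $\ZZ_{\ge0}^N$,
graded by the positive coroots. Hence $\cC$ and $\BB_\infty$ have the same
character, and the embedding is onto.

\noindent $\bullet$ The subsets $\BB^\lambda\subset\cC$ and
$\BB(V_\lambda)\subset\BB_\infty$ obey the same recursion, so they coincide.

\smallskip
No characterization theorem, convolution product, generalized minor or
transition map between reduced words is involved. The geometry
(Sections \ref{sect:geometric} and \ref{sect:tropical}) comes from the single
relation in Claim \ref{cl:commutation}. From the theory of crystal bases we
take only the existence and tensor product theorems of \cite{k91}, listed in
Section \ref{subsect:facts}; Kashiwara's embedding is deduced from them in
Section \ref{subsect:embedding}.

The auxiliary statements are known in some form, and their sources are given
where they occur. In particular, the character of $\cC$ is computed in
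\cite[Section 7.2]{bk2}, where it serves as evidence for a conjecture on
Schubert cells. What appears to be new is that this computation can replace
both difficult parts of the original proof.

\section{The geometric crystal on the open Bruhat cell}
\label{sect:geometric}

\subsection{Definitions and notation}

Let $G$ be connected, reductive and split over $\QQ$, with $B=TU$ and
$B^-=TU^-$. The simple roots and coroots are $\alpha_i\in X^\star(T)$ and
$\alpha_i^\vee\in X_\star(T)$, $i\in I$. For $\lambda\in X_\star(T)$ we write
$\lambda_i=\langle\alpha_i,\lambda\rangle$; thus $\lambda$ is dominant when all
$\lambda_i\ge0$. Fix root homomorphisms $\phi_i:SL_2\to G$, and let $x_i(a)$,
$y_i(a)$, $\overline{s_i}$, $x_{-i}(c)$ be the images under $\phi_i$ of
$$
\begin{pmatrix}1&a\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\a&1\end{pmatrix},\quad
\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\begin{pmatrix}c^{-1}&0\\1&c\end{pmatrix}.
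$$
Then
\begin{equation}
\label{eq:xminus}
x_{-i}(c)=\alpha_i^\vee(c^{-1})\,y_i(c^{-1})=x_i(c^{-1})\,\overline{s_i}\,x_i(c).
\end{equation}
For a reduced word $\ii=(i_1,\dots,i_\ell)$ of an element $w$ of the Weyl
group, the product $\overline w=\overline{s_{i_1}}\cdots\overline{s_{i_\ell}}$
depends only on $w$. Put
$$
\theta_\ii(c)=x_{-i_1}(c_1)\cdots x_{-i_\ell}(c_\ell),\qquad
\beta_k^\vee=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k}^\vee).
$$
Except in Lemma \ref{le:second chart}, $\ii=(i_1,\dots,i_N)$ is a fixed reduced
word for the longest element $w_0$. Every $i\in I$ occurs in it, and
$\beta_1^\vee,\dots,\beta_N^\vee$ lists each positive coroot once.

Let $\chi:U\to\GG_a$ and $\chi_i^-:U^-\to\GG_a$ be the homomorphisms with
$\chi(x_j(a))=a$ and $\chi_i^-(y_j(a))=\delta_{ij}a$. On $Bw_0B$ set
$$
\Phi(ut\overline{w_0}u')=\chi(u)+\chi(u'),\qquad hw(ut\overline{w_0}u')=t
\qquad(u,u'\in U,\ t\in T).
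$$
The function $\Phi$ is called $f_B$ in \cite{bk2}. The geometric crystal on
$X^-=B^-\cap Bw_0B$ is given, for $x=hv$ with $h\in T$ and $v\in U^-$, by
$$
\gamma(x)=h,\qquad \varepsilon_i(x)=\chi_i^-(v),\qquad
\varphi_i(x)=\varepsilon_i(x)/\alpha_i(h),
$$
\begin{equation}
\label{eq:e}
e_i^d(x)=x_i\Big(\frac{d-1}{\varphi_i(x)}\Big)\,x\,
x_i\Big(\frac{d^{-1}-1}{\varepsilon_i(x)}\Big)\qquad(d\in\GG_m).
\end{equation}
The construction of \cite{bk2} uses the coordinates $(t,c)\in T\times\GG_m^N$
on $X^-$ given by the open embedding $(t,c)\mapsto t\,\theta_\ii(c)$ (see
\cite[Proposition 4.5]{bz}).

A rational function on a split torus is {\it positive} if it is a quotient of
non-empty sums of characters. A rational map of split tori is positive if its
coordinates are. A {\it positive equivalence} is a positive birational map
with positive inverse.

\subsection{A commutation relation}

\begin{claim}
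\label{cl:commutation}
For $i,j\in I$ one has $x_i(p)\,x_{-j}(c)=x_{-j}(c')\,x_i(p')$, where
$$
(c',p')=\big(c,\ p\,c^{\langle\alpha_i,\alpha_j^\vee\rangle}\big)
\ \text{ if } i\ne j,\qquad
(c',p')=\Big(\frac{c}{1+pc},\ \frac{pc^2}{1+pc}\Big)\ \text{ if } i=j.
$$
The map $(p,c)\mapsto(c',p')$ is a positive equivalence, and
\begin{equation}
\label{eq:local weight}
\alpha_i^\vee(p)\,\alpha_j^\vee(c)=s_i\big(\alpha_j^\vee(c')\big)\,\alpha_i^\vee(p').
\end{equation}
\end{claim}

\begin{proof}
For $i\ne j$, the relation follows from \eqref{eq:xminus} because $x_i$
commutes with $y_j$, and \eqref{eq:local weight} is the formula
$s_i\alpha_j^\vee=\alpha_j^\vee-\langle\alpha_i,\alpha_j^\vee\rangle\alpha_i^\vee$.
For $i=j$, multiply the $2\times2$ matrices. In this case $c=c'+p'$ and
$pc=p'/c'$, which gives both the positive inverse and \eqref{eq:local weight}.
\end{proof}

We apply the claim twice. The first application computes the geometric crystal.

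\begin{lemma}
\label{le:coordinates}
Fix $i\in I$ and put
$$
M_k=\prod_{l>k}c_l^{\langle\alpha_i,\alpha_{i_l}^\vee\rangle},\qquad
z_k=\frac{\delta_{i,i_k}}{c_kM_k},\qquad
D_k=d\sum_{l\le k}z_l+\sum_{l>k}z_l .
$$
For $x=t\,\theta_\ii(c)$ one has
$\gamma(x)=t\prod_k\alpha_{i_k}^\vee(c_k^{-1})$ and
$\varepsilon_i(x)=\sum_kz_k$. The map $e_i^d$ fixes $t$ and multiplies each
$c_k$ by $D_{k-1}/D_k$.
\end{lemma}

\begin{proof}
Use the first equality in \eqref{eq:xminus}, and move all torus factors to the
left by the rule $y_j(a)h=h\,y_j(\alpha_j(h)a)$. This gives $\gamma$ and
$\varepsilon_i$, and so $\varphi_i(x)=M_0D_0/\alpha_i(t)$. Put
$p_k=(d-1)/(M_kD_k)$ for $0\le k\le N$. Then \eqref{eq:e} reads
$e_i^d(x)=t\,x_i(p_0)\,\theta_\ii(c)\,x_i(-p_N)$, and it is enough to check that
$$
x_i(p_{k-1})\,x_{-i_k}(c_k)=x_{-i_k}(c_kD_{k-1}/D_k)\,x_i(p_k).
$$
This is Claim \ref{cl:commutation}. Indeed, if $i_k\ne i$, then $D_k=D_{k-1}$.
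If $i_k=i$, then $M_{k-1}=c_k^2M_k$ and
$1+p_{k-1}c_k=1+(d-1)z_k/D_{k-1}=D_k/D_{k-1}$.
\end{proof}

The second application produces the coordinates in which we shall count. It is
a form of the positivity of the twist map \cite[Theorem 4.7]{bz}.

\begin{lemma}
\label{le:second chart}
For every reduced word $\ii=(i_1,\dots,i_\ell)$ of any element $w$, there is a
positive equivalence $c\mapsto a$ of $\GG_m^\ell$ such that
$$
\theta_\ii(c)\in\overline w\,U^-\,x_{i_\ell}(a_\ell)\cdots x_{i_1}(a_1),\qquad
\prod_k\alpha_{i_k}^\vee(c_k)=\prod_k\beta_k^\vee(a_k).
$$
\end{lemma}

\begin{proof}
We use induction on $\ell$, starting from the empty word. Let $i=i_1$ and
$\ii'=(i_2,\dots,i_\ell)$. Expand $x_{-i}(c_1)$ by the last expression in
\eqref{eq:xminus}, and move $x_i(c_1)$ to the right end by
Claim \ref{cl:commutation}. The result is
$$
\theta_\ii(c)=x_i(c_1^{-1})\,\overline{s_i}\;
\theta_{\ii'}(c'_2,\dots,c'_\ell)\;x_i(a_1),
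$$
where $c\mapsto(a_1,c'_2,\dots,c'_\ell)$ is a composition of positive
equivalences. Repeated use of \eqref{eq:local weight} gives
$$
\prod_k\alpha_{i_k}^\vee(c_k)=
s_i\Big(\prod_{k\ge2}\alpha_{i_k}^\vee(c'_k)\Big)\,\alpha_i^\vee(a_1).
$$
Define $a_2,\dots,a_\ell$ by applying the inductive hypothesis to $\ii'$ and
$c'$. Since $w^{-1}\alpha_i$ is a negative root, we have
$x_i(c_1^{-1})\,\overline w\in\overline w\,U^-$, and both assertions follow.
\end{proof}

\begin{corollary}
\label{cor:Phi}
Let $a_k(c)$ be as in Lemma \ref{le:second chart} for $w=w_0$. Then
$hw(t\,\theta_\ii(c))=t$, and there are positive functions $a'_k(c)$ with
\begin{equation}
\label{eq:Phi}
\Phi(t\,\theta_\ii(c))=\sum_{k=1}^Na_k(c)+\sum_{k=1}^N\alpha_{i_k}(t)\,a'_k(c).
\end{equation}
\end{corollary}

\begin{proof}
As $\overline{w_0}U^-=U\overline{w_0}$, the lemma gives
$\theta_\ii(c)=u\overline{w_0}u'$ with $u\in U$ and
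$u'=x_{i_N}(a_N)\cdots x_{i_1}(a_1)$. Let $\iota$ be the anti-automorphism of
$G$ that fixes all $x_i(a)$ and $y_i(a)$ and inverts $T$. It fixes
$\overline{s_i}=x_i(-1)y_i(1)x_i(-1)$, hence $\overline{w_0}$, and it sends
$x_{-i}(c)$ to $x_{-i}(c^{-1})$ by \eqref{eq:xminus}. Thus
$$
\iota(u')\,\overline{w_0}\,\iota(u)=\theta_{(i_N,\dots,i_1)}(c_N^{-1},\dots,c_1^{-1}).
$$
Factorization in $U\overline{w_0}U$ is unique, so the lemma for the reversed
word shows that $u=x_{i_N}(a'_N)\cdots x_{i_1}(a'_1)$ with positive $a'_k(c)$.
Now write $t\,\theta_\ii(c)=(tut^{-1})\,t\,\overline{w_0}\,u'$.
\end{proof}

\section{Tropicalization}
\label{sect:tropical}

\subsection{From the geometric crystal to the crystals $\BB^\lambda$}

Let $S$ be a split torus and $m\in X_\star(S)$. For a Laurent polynomial $g$ on
$S$, let $\Trop(g)(m)$ be the minimum of $\langle\xi,m\rangle$ over the
characters $\xi$ occurring in $g$, or $+\infty$ if $g=0$. This is a valuation,
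and it extends to all rational functions. On positive functions it replaces
$+,\times,/$ by $\min,+,-$, since no terms cancel. Consequently $\Trop$
respects the composition of positive maps and takes positive equivalences to
bijections. Moreover, if $d$ is a new coordinate, with tropical value $n$, and
the $g_r$ are finitely many arbitrary rational functions on $S$, then
\begin{equation}
\label{eq:powers}
\Trop\Big(\sum_rd^{\,r}g_r\Big)(n,m)=\min_r\big(rn+\Trop(g_r)(m)\big).
\end{equation}
To see this, clear denominators and note that distinct powers of $d$ cannot
cancel.

By Lemma \ref{le:coordinates} and Corollary \ref{cor:Phi}, all the data on
$X^-$ are positive in $(d,t,c)$. We write
$(n,\lambda,m)\in\ZZ\times X_\star(T)\times\ZZ^N$ for the corresponding tropical
variables, and set
$$
\tg=\Trop(\gamma),\quad \teps_i=-\Trop(\varepsilon_i),\quad
\tphi_i=-\Trop(\varphi_i),\quad \tilde\Phi=\Trop(\Phi).
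$$
The operators $\te_i$ and $\tf_i$ are the tropicalizations of $e_i^d$ at $n=1$
and $n=-1$. They fix $\lambda$, and their action on $m$ does not depend on
$\lambda$; neither does $\teps_i$. We write $\tg(m)$ and $\tphi_i(m)$ for the
values at $\lambda=0$. The values at $(\lambda,m)$ are then $\tg(m)+\lambda$
and $\tphi_i(m)+\lambda_i$, and
$\tphi_i=\teps_i+\langle\alpha_i,\tg\rangle$.

\begin{definition}
For $\lambda\in X_\star(T)$, the crystal $\BB^\lambda$ is the set
$$
\{m\in\ZZ^N:\tilde\Phi(\lambda,m)\ge0\}
$$
with the functions $\tg+\lambda$, $\teps_i$, $\tphi_i+\lambda_i$ and the
operators $\te_i,\tf_i$. An operator is undefined when its value leaves the set.
\end{definition}

Since $\Trop(hw)(\lambda,m)=\lambda$, this is the crystal
$\BB^\lambda_{f_B,\Theta_B^-}$ of \cite{bk2}. There $\Theta_B^-$ is the class
of our chart under positive equivalence, and any chart in the class gives an
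isomorphic crystal.

The following formulas are those of \cite{k93,nz}; compare
\cite[Theorem 2.12]{bk1}.

\begin{claim}
\label{cl:tropical}
Put $\sigma_k(m)=m_k+\sum_{l>k}\langle\alpha_{i_k},\alpha_{i_l}^\vee\rangle m_l$.
Then
$$
\tg(m)=-\sum_km_k\alpha_{i_k}^\vee,\qquad
\teps_i(m)=\max_{k:\,i_k=i}\sigma_k(m).
$$
The operator $\tf_i$ adds $1$ to $m_k$ at the first $k$ attaining this maximum,
and $\te_i$ is its inverse.
\end{claim}

\begin{proof}
Tropicalize Lemma \ref{le:coordinates}. For $n=-1$, the value of $\Trop(D_k)$
is $-\teps_i(m)$ before the first maximizing index and $-\teps_i(m)-1$ from that
index on. This gives $\tf_i$. In the same way, $\te_i$ subtracts $1$ at the last
maximizing index. The two are inverse because, among the indices $l$ with
$i_l=i$, adding $1$ to $m_k$ raises $\sigma_l$ by $2$, $1$, $0$ for $l<k$,
$l=k$, $l>k$ respectively.
\end{proof}

\subsection{The cone $\cC$}

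With $a_k$ as in Corollary \ref{cor:Phi}, put $\tilde a_k=\Trop(a_k)$ and
$$
\cC=\{m\in\ZZ^N:\tilde a_k(m)\ge0\text{ for all }k\}.
$$
Let $\cP(\beta)$ be Kostant's partition function, that is, the number of ways
to write $\beta\in X_\star(T)$ as a non-negative integer combination of the
positive coroots. The argument for part (c) below is adapted from
\cite[Proposition 6.6]{bk2}.

\begin{proposition}
\label{pr:cone}
Let $\lambda\in X_\star(T)$ and $i\in I$.
\begin{enumerate}
\item[(a)] The set $\cC$ has exactly $\cP(\beta)$ elements $m$ with
$\tg(m)=-\beta$.
\item[(b)] One has $0\in\cC$ and $\BB^\lambda\subset\cC$. Moreover,
$0\in\BB^\lambda$ if and only if $\lambda$ is dominant.
\item[(c)] If $m\in\cC$, then $\teps_i(m)\ge0$, $\tf_im\in\cC$, and
\begin{equation}
\label{eq:recursion tropical}
\tf_im\in\BB^\lambda\iff m\in\BB^\lambda\text{ and }\tphi_i(m)+\lambda_i>0.
\end{equation}
\end{enumerate}
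\end{proposition}

\begin{proof}
(a) By Lemma \ref{le:second chart}, the map $m\mapsto(\tilde a_k(m))_k$ is a
bijection of $\ZZ^N$, and $\tg(m)=-\sum_k\tilde a_k(m)\beta_k^\vee$. This
bijection takes $\cC$ onto $\ZZ_{\ge0}^N$.

(b) By \eqref{eq:Phi},
\begin{equation}
\label{eq:Blambda}
\BB^\lambda=\{m\in\cC:\lambda_{i_k}+\Trop(a'_k)(m)\ge0\text{ for all }k\}.
\end{equation}
All $\tilde a_k$ and $\Trop(a'_k)$ vanish at $0$, and every element of $I$
occurs in $\ii$.

(c) By \eqref{eq:e} and the definition of $\Phi$,
$$
\Phi(e_i^d(x))=\Phi_0(x)+\frac{d}{\varphi_i(x)}+\frac{d^{-1}}{\varepsilon_i(x)},
\qquad\text{where }\ \Phi_0=\Phi-\frac1{\varphi_i}-\frac1{\varepsilon_i}.
$$
The left side is a composition of positive maps, and \eqref{eq:powers} applies
to the right side. Take $n=0$ and $n=-1$; for $n=0$ the point $m$ is unchanged,
because all $\Trop(D_k)$ are equal. With $A=\Trop(\Phi_0)(\lambda,m)$ we get
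\begin{align*}
\tilde\Phi(\lambda,m)&=\min\big(A,\ \tphi_i(m)+\lambda_i,\ \teps_i(m)\big),\\
\tilde\Phi(\lambda,\tf_im)&=\min\big(A,\ \tphi_i(m)+\lambda_i-1,\ \teps_i(m)+1\big).
\end{align*}
By \eqref{eq:Blambda}, a given $m\in\cC$ lies in $\BB^\mu$ once all $\mu_j$ are
large. The first equation, for such a $\mu$, gives $\teps_i(m)\ge0$. The two
equations then give \eqref{eq:recursion tropical} for every $\lambda$. Finally,
\eqref{eq:recursion tropical} for large $\mu$ gives
$\tf_im\in\BB^\mu\subset\cC$.
\end{proof}

\section{Kashiwara crystals}

\subsection{Basic facts on crystal bases}
\label{subsect:facts}

Our crystals are crystals for $G^\vee$. So weights $\tg$ lie in $X_\star(T)$,
the partial bijection $\tf_i=\te_i^{-1}$ lowers the weight by $\alpha_i^\vee$,
and $\tphi_i=\teps_i+\langle\alpha_i,\tg\rangle$. As in \cite{bk2}, the product
$\BB\times\BB'$ is Kashiwara's $\BB'\otimes\BB$. In it weights add, and, with
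$\delta=\teps_i(b)-\tphi_i(b')$,
\begin{equation}
\label{eq:product}
\teps_i(b,b')=\teps_i(b')+\max(\delta,0),\qquad
\tf_i(b,b')=\begin{cases}(\tf_ib,b')&\text{if }\delta\ge0,\\
(b,\tf_ib')&\text{if }\delta<0.\end{cases}
\end{equation}

Let $\BB(V_\lambda)$ be Kashiwara's crystal of $V_\lambda$, and let
$\BB_\infty$ be the crystal of the negative half of the quantized enveloping
algebra. The letter $F$ always stands for a word in the operators $\tf_i$. We
use the following facts \cite[Theorems 1--5]{k91}; the count in (K3) is the
Poincar\'e--Birkhoff--Witt theorem.

\begin{enumerate}
\item[(K1)] Every element of $\BB(V_\lambda)$ has the form $Fb_\lambda$, where
$b_\lambda$ is the element of weight $\lambda$. The numbers $\teps_i(b)$ and
$\tphi_i(b)$ count how many times $\te_i$ and $\tf_i$ can be applied to $b$.
\item[(K2)] The connected component of $(b_\mu,b_\nu)$ in
$\BB(V_\mu)\times\BB(V_\nu)$ is isomorphic to $\BB(V_{\mu+\nu})$.
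\item[(K3)] On $\BB_\infty$ each $\tf_i$ is everywhere defined and
$\teps_i\ge0$. Every element has the form $Fb_\infty$, where $\tg(b_\infty)=0$
and all $\teps_i(b_\infty)=0$. There are $\cP(\beta)$ elements of weight $-\beta$.
\item[(K4)] For dominant $\lambda$, the rule $Fb_\lambda\mapsto Fb_\infty$ is a
well-defined injection $\BB(V_\lambda)\to\BB_\infty$ preserving all $\teps_i$.
The element $Fb_\infty$ lies in its image if and only if $Fb_\lambda$ is defined.
\end{enumerate}

Denote the image in (K4) by $\BB_\infty^\lambda$. Thus $\BB(V_\lambda)$ is the
restriction of $\BB_\infty$ to $\BB_\infty^\lambda$, with weights shifted by
$\lambda$. Put $\BB_\infty^\lambda=\emptyset$ if $\lambda$ is not dominant. By
(K1) and (K4), for all $\lambda\in X_\star(T)$ and $b\in\BB_\infty$,
\begin{equation}
\label{eq:recursion crystal}
\tf_ib\in\BB_\infty^\lambda\iff
b\in\BB_\infty^\lambda\text{ and }\tphi_i(b)+\lambda_i>0.
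\end{equation}

\begin{remark}
In \cite[Section 5.4]{bk2} the {\it associated crystal} of $V_\lambda$ is
defined as the crystal of any perfect basis. Kashiwara's upper global basis at
$q=1$ is such a basis, so the associated crystal is the crystal
$\BB(V_\lambda)$ used here.
\end{remark}

\subsection{Kashiwara's embedding}
\label{subsect:embedding}

For $j\in I$, let $\ZZ_j$ be the set $\ZZ$ with $\tg(n)=-n\alpha_j^\vee$,
$\teps_j(n)=n$ and $\tf_jn=n+1$. For $i\ne j$ we put $\teps_i=-\infty$, so that
by \eqref{eq:product} the operator $\tf_i$ acts on the second factor of
$\ZZ_j\times\BB_\infty$.

The next lemma is part of \cite[Theorem 2.2.1]{k93}. We include the standard
proof by large highest weights (cf.\ \cite{k93,joseph}).

\begin{lemma}
\label{le:embedding}
The rule $Fb_\infty\mapsto F(0,b_\infty)$ is a well-defined injection
$\BB_\infty\to\ZZ_j\times\BB_\infty$. It preserves $\tg$ and all $\teps_i$, and
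commutes with all $\tf_i$.
\end{lemma}

\begin{proof}
It suffices to treat words of length at most $r$, for an arbitrary $r$. Choose
dominant $\mu$ and $\nu$ such that $\nu_j=0$, while all other $\nu_i$ and all
$\mu_i$ exceed $2r$. Identify $\BB(V_\nu)$ with the set $\BB_\infty^\nu$. For
$0\le n\le r$ and $b\in\BB_\infty^\nu$ obtained from $b_\infty$ in at most $r$
steps, match the pairs
$$
(n,b)\in\ZZ_j\times\BB_\infty\qquad\text{and}\qquad
(\tf_j^{\,n}b_\mu,b)\in\BB(V_\mu)\times\BB(V_\nu).
$$
Compare the numbers $\delta$ of \eqref{eq:product} for the two pairs, computing
$\tphi_i(b)$ in $\BB_\infty$. If $i=j$, both equal $n-\tphi_j(b)$, since
$\nu_j=0$. If $i\ne j$, both are negative, since
$\teps_i(\tf_j^{\,n}b_\mu)=0$ for reasons of weight and
$\tphi_i(b)+\nu_i\ge-2r+\nu_i>0$.

So matched pairs have the same $\teps_i$, and $\tf_i$ acts on the same factor
in both. If this is the second factor, then $\tphi_i(b)+\nu_i>0$, and
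$\tf_ib$ stays in $\BB_\infty^\nu$. By induction on the length of $F$, the
element $F(b_\mu,b_\nu)$ is defined and is matched with $F(0,b_\infty)$. By
(K2) and (K4) it corresponds in turn to $Fb_{\mu+\nu}$ and to $Fb_\infty$. Each
of these correspondences is one-to-one and preserves all $\teps_i$. The
assertions about $\tg$ and $\tf_i$ are clear from the rule itself.
\end{proof}

\section{From the tropical cone to crystals of $G^\vee$-modules}

\begin{maintheorem}[Berenstein--Kazhdan]
\label{th:main}
Let $\lambda\in X_\star(T)$. If $\lambda$ is dominant, then
$\BB^\lambda\cong\BB(V_\lambda)$. Otherwise $\BB^\lambda$ is empty.
\end{maintheorem}

\begin{proof}
{\it Step 1: $\BB_\infty$ embeds in $\cC$.} Applying Lemma \ref{le:embedding}
for $j=i_1,\dots,i_N$, each time to the last factor, gives an injection
$$
\Psi:\BB_\infty\to\ZZ_{i_1}\times(\cdots\times(\ZZ_{i_N}\times\BB_\infty)\cdots),
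\qquad\Psi(b_\infty)=(0,b_\infty),
$$
which preserves $\tg$ and $\teps_i$ and commutes with $\tf_i$. Consider an
element $(m,b_\infty)$ of the target, and its tails
$\tau_k=(m_{k+1},\dots,m_N,b_\infty)$. If $i_k=i$, the number $\delta$ for the
pair $(m_k,\tau_k)$ is $\sigma_k(m)-\teps_i(\tau_k)$; otherwise it is $-\infty$.
Hence \eqref{eq:product} gives
$$
\teps_i(\tau_k)=\max\big(\{0\}\cup\{\sigma_l(m):l>k,\ i_l=i\}\big),
$$
and $\tf_i$ acts at the first $k$ with $i_k=i$ and
$\sigma_k(m)\ge\teps_i(\tau_k)$, if there is one.

Now let $m\in\cC$. Then $\teps_i(m)\ge0$ by Proposition \ref{pr:cone}(c), so
comparison with Claim \ref{cl:tropical} shows that
$$
\teps_i(m,b_\infty)=\teps_i(m),\qquad\tf_i(m,b_\infty)=(\tf_im,b_\infty).
$$
Since $\cC$ contains $0$ and is stable under all $\tf_i$, it follows that
$\Psi(b)=(\psi(b),b_\infty)$ for an injection $\psi:\BB_\infty\to\cC$. This map
commutes with $\tf_i$ and preserves $\tg$ and $\teps_i$, hence also $\tphi_i$.

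\smallskip
{\it Step 2: the embedding is onto.} By (K3) and Proposition \ref{pr:cone}(a),
the sets $\BB_\infty$ and $\cC$ have the same finite number of elements of each
weight. Therefore $\psi$ is a bijection.

\smallskip
{\it Step 3: $\psi$ takes $\BB_\infty^\lambda$ onto $\BB^\lambda$.} We claim
that $b\in\BB_\infty^\lambda$ if and only if $\psi(b)\in\BB^\lambda$. For
$b=b_\infty$ both conditions say that $\lambda$ is dominant, by
Proposition \ref{pr:cone}(b). By \eqref{eq:recursion tropical} and
\eqref{eq:recursion crystal}, the claim passes from $b$ to $\tf_ib$. So it holds
for all $b$. As $\BB^\lambda\subset\cC=\psi(\BB_\infty)$, we obtain
$\BB^\lambda=\psi(\BB_\infty^\lambda)$.

If $\lambda$ is not dominant, this set is empty. If $\lambda$ is dominant, the
crystals $\BB(V_\lambda)$ and $\BB^\lambda$ arise from $\BB_\infty$ and $\cC$ by
restricting to these subsets and shifting the weights by $\lambda$. Hence
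$\psi$ induces an isomorphism between them.
\end{proof}

\begin{corollary}
The crystal $\{(\lambda,m):\tilde\Phi(\lambda,m)\ge0\}$ is isomorphic to the
crystal $\BB_0=\bigsqcup_\lambda\BB(V_\lambda)$ of the algebra
$\CC[G^\vee/U^\vee]=\bigoplus_\lambda V_\lambda$, where $\lambda$ runs over the
dominant coweights.
\end{corollary}

\begin{example}
Take $G=GL_3$ and $\ii=(1,2,1)$. The procedure of Lemma \ref{le:second chart}
gives
$$
a_1=\frac{c_1c_3^2}{c_2+c_1c_3},\qquad a_2=c_1+\frac{c_2}{c_3},\qquad
a_3=\frac{c_2c_3}{c_2+c_1c_3}.
$$
Here $a_1+a_3=c_3$, and \eqref{eq:Phi} becomes the formula found in
\cite[Section 6.3]{bk2}:
$$
\Phi=c_1+\frac{c_2}{c_3}+c_3+\frac{\alpha_1(t)}{c_1}
+\alpha_2(t)\Big(\frac{c_1}{c_2}+\frac1{c_3}\Big).
$$
Thus $\cC=\{m:m_1\ge0,\ m_2\ge m_3\ge0\}$. For $p,q\ge0$, its points of weight
$-p\alpha_1^\vee-q\alpha_2^\vee$ are $(p-k,q,k)$ with $0\le k\le\min(p,q)$.
There are $\min(p,q)+1=\cP(p\alpha_1^\vee+q\alpha_2^\vee)$ of them, as Step 2
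requires.
\end{example}

\end{document}
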